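\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\MCSP}{\textsc{Max CSP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nk}[1]{\|#1\|_K}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\title{The approximability of binary \MCSP\ from comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of weighted \MCSP\ asks for an assignment of values to
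variables that maximizes the total weight of satisfied constraints.
We study this problem when the weights are hidden and an algorithm can
only ask which of two assignments is better. Polynomially many
comparisons are known to determine an optimum, but the known general
method takes exponential time, and the weights themselves cannot be
recovered. We prove that, for constraints of arity at most two over any
finite domain, hiding the weights has no effect on approximability.
Every algorithm with ratio $\alpha$ for known weights yields a randomized
algorithm with ratio $\alpha-\eps$ that uses only comparisons and runs in
time polynomial in the size of the instance and in $1/\eps$. In
particular, {\sc Max Cut} with arbitrary non-negative real weights has a
$0.878$-approximation from comparisons. We also show that a minimum
$s$--$t$ cut in a digraph with integer weights can be found from
comparisons in time polynomial in the number of vertices and the largest
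weight.
\end{abstract}

\section{Introduction and Related Work}

Approximation algorithms usually need the numbers that define the
objective function. They pass them to a linear or semidefinite program,
and then round the solution. In many situations, however, one can tell
which of two solutions is better without being able to measure either.
Optimization with such ordinal feedback has been studied in
evolutionary computation~\cite{DW}, and its systematic study for linear
combinatorial problems was started by Cohen-Addad et al.~\cite{CA}. Their
guiding question is which problems can be solved efficiently when the only
access to the weights is by comparisons between feasible solutions.

Maximum constraint satisfaction problems are a natural setting for this
question. They include {\sc Max Cut}, {\sc Max Dicut}, {\sc Max 2-Sat}
and, after complementation, the minimum $s$--$t$ cut problem. Their
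behaviour with known weights is also well understood. The exactly solvable
cases were classified for three-element domains in~\cite{JKK} and for all
finite domains in~\cite{TZ}, and the best ratios are given by semidefinite
programming under the Unique Games Conjecture~\cite{Rag}. We now define the
problems precisely. Throughout, $D$ is a fixed finite set with at least two
elements.

\begin{definition}
Let $\F$ be a finite set of predicates on $D$, that is, of functions from
powers of $D$ to $\{0,1\}$. An instance of $\MCSP(\F)$ consists of $n$
variables, $d$ constraints, and weights $w_1,\ldots,w_d\ge0$. Each
constraint applies a predicate from $\F$ to a tuple of variables. For an
assignment $x\in D^n$, let $F(x)\in\{0,1\}^d$ be the vector whose $k$th
entry is the value of the $k$th constraint. The {\em value} of $x$ is
$\ip{w}{F(x)}$, and the largest value is denoted by $\Opt(w)$. The
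instance, or the set $\F$, is {\em binary} if all its predicates have
arity one or two.
\end{definition}

\begin{definition}
An algorithm works {\em from comparisons} if it is given the constraints
but not the weights, which may be arbitrary non-negative reals. In one step
it may choose $x,x'\in D^n$ and learn the sign of $\ip{w}{F(x)-F(x')}$.
\end{definition}

Since zero weights are allowed, this also covers hidden constraints: one
simply lists all possible constraints on the $n$ variables. We delete
constraints that no assignment satisfies, and we write
$W=w_1+\cdots+w_d$.

Cohen-Addad et al.~\cite{CA}, building on work of Kane, Lovett, Moran and
Zhang~\cite{KLMZ}, showed that a hidden linear function can be optimized
over any subset of $\{0,1\}^d$ with $\widetilde O(d^2)$ comparisons. Their
algorithm may take exponential time. They gave polynomial-time algorithms
for matroid bases, matroid intersection and shortest paths. They also
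showed that simple unweighted graphs, with four small exceptions, can be
reconstructed from comparisons of cuts, which deals with cut problems in
such graphs. This approach does not extend to weighted graphs, which cannot
be reconstructed even up to scaling. Fox and Woodruff~\cite{FW} recently
found a polynomial-time comparison algorithm for minimizing symmetric
submodular functions, and hence for the weighted global minimum cut
problem. Their theorem does not cover $s$--$t$ cuts or directed cuts.

To our knowledge, no polynomial-time comparison algorithm was known for the
minimum $s$--$t$ cut problem with polynomially bounded integer weights, and
none was known to achieve a constant ratio above $1/2$ for weighted
{\sc Max Cut}. For \MCSP, the question of~\cite{CA} takes the following
form.

\begin{problem}\label{problem}
Determine how well $\MCSP(\F)$ can be approximated from comparisons in
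polynomial time.
\end{problem}

We solve this problem for every binary $\F$ over every finite domain: the
approximability is the same as with known weights. More precisely, any
algorithm for known weights can be used as a black box, at the price of an
additive loss $\eps W$ and a running time polynomial in $n$, $d$ and
$1/\eps$. Thus every exactly solvable binary problem has a fully polynomial
randomized approximation scheme from comparisons, and it can be solved
exactly in pseudo-polynomial time when the weights are integers. We do not
obtain exact polynomial-time algorithms for arbitrary real weights, and we
do not treat predicates of larger arity.

Our algorithm does not try to learn $w$. It sorts polynomially many
assignments and considers all weight vectors that agree with the resulting
order. As seen by these weight vectors, the sorted assignments form only
polynomially many clusters. We show that this allows us to compute a short
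list of vectors, one of which behaves like $F(x^*)$ for an optimal
assignment $x^*$. Such a vector is enough to guide the black box to a good
assignment.

The difficulty is that $x^*$ may be very unlike the assignments we have
seen. We reach it by evaluating bilinear parts of $F$ at random integer
vectors with heavy-tailed entries. The analysis rests on the
log-supermodularity of a partition function, which comes from
correlation inequalities of Ginibre~\cite{Gin}, Regev and
Stephens-Davidowitz~\cite{RS}, and Price~\cite{Pri}. The linear case of
this step is related to the problem of bounding the number of subset sums
in terms of their concentration, studied in~\cite{NPSW,JSS}. What we need
is a sampler that does not depend on the summands and that tolerates
approximate equality. Grouping solutions into a few classes of equal value
is also the idea behind the subspace learning method of~\cite{CA} for
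bounded integer weights.

Section~\ref{prelim} collects definitions and basic tools.
Section~\ref{main} states and proves the main theorem, and
Section~\ref{concl} discusses what remains open. The correlation
inequalities are proved in the Appendix.

\section{Preliminaries}\label{prelim}

This section has three parts. They concern approximation with known
weights, the information contained in comparisons, and a family of
correlation inequalities. Scaling $w$ does not affect comparisons, so in
proofs we assume that $W=1$. Thus $w$ belongs to the simplex
$\Delta=\{u\in\R^d : u\ge0,\ \sum_k u_k=1\}$.

\subsection{Approximability and supermodularity}

An algorithm has {\em ratio} $\alpha\le1$ if it returns an assignment of
value at least $\alpha\Opt(w)$. A randomized algorithm must do so with
probability at least $2/3$. This probability can be amplified by
repetition, since the best of several assignments can be selected by
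comparisons. We take $\alpha$ to be a fixed positive rational number.

\begin{definition}
An {\em $\alpha$-solver} for a given list of constraints is a procedure
that receives a rational vector $u\in\Delta$ and returns an assignment $x$
with $\ip{u}{F(x)}\ge\alpha\Opt(u)$.
\end{definition}

\begin{example}\label{maxcut}
{\sc Max Cut} is $\MCSP(\{\ne\})$ on $D=\{0,1\}$. With known weights it has
a polynomial-time algorithm with ratio $0.8785$~\cite{GW}.
\end{example}

\begin{example}\label{mincut}
Consider a digraph with terminals $s$ and $t$. Take a Boolean variable for
every other vertex, indicating its side of the cut. For every arc that is
cut by some but not all $s$--$t$ cuts, take the unary or binary constraint
saying that the arc is not cut. The value of an assignment is a constant
minus the weight of the cut. Hence comparisons of assignments are
comparisons of $s$--$t$ cuts, and a maximum flow algorithm is a $1$-solver.
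\end{example}

The second example is a case of a general source of tractability. A
predicate $f$ is {\em supermodular} on a lattice on $D$ if
$f(a)+f(b)\le f(a\sqcap b)+f(a\sqcup b)$ for all tuples $a,b$, where the
operations are applied coordinatewise. If all predicates in $\F$ are
supermodular on one distributive lattice, then weighted $\MCSP(\F)$ is
solvable in polynomial time~\cite{CCJK}. A set $\F$ is a {\em core} if every
map $D\to D$ that sends the satisfying tuples of each $f\in\F$ to
satisfying tuples of $f$ is a permutation. We will use the following
theorem of Jonsson, Klasson and Krokhin in Corollary~\ref{three}.

\begin{theorem}[\cite{JKK}]\label{jkk}
Let $|D|=3$, and let $\F$ be a core consisting of predicates that are not
identically zero. Weighted $\MCSP(\F)$ is solvable in polynomial time if
$\F$ is supermodular on some chain on $D$. In all other cases, the
unweighted problem is {\bf APX}-complete.
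\end{theorem}

\subsection{Sorted assignments}

Our algorithm keeps a list $x^1,\ldots,x^r$ of assignments in
non-decreasing order of value. To {\em inspect} an assignment is to insert
it into this list, using comparisons. The list defines the polytope
\[
K=\{u\in\Delta : \ip{u}{F(x^{i+1})-F(x^i)}\ge0 \mbox{ for } 1\le i<r\}
\]
and the seminorm
\[
\nk{v}=\max_{u\in K}|\ip{u}{v}|,\qquad v\in\R^d.
\]
We always have $w\in K$, and $\nk v$ can be computed by linear programming.
An inspection can only make $K$ smaller. Therefore {\em an upper bound on
$\nk v$, once established, remains true for the rest of the run}. We use
this fact without further comment.

\begin{example}
The polytope $K$ need not become small. Take the two constraints $x_1=1$
and $x_2=1$ on Boolean variables. All weights with $0<w_1<w_2$ give the same
answers to all comparisons.
\end{example}

The next lemma is the existence of a barycentric spanner~\cite{AK}. It is
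used only in the analysis.

\begin{lemma}\label{spanner}
There are $u_1,\ldots,u_d\in K$ such that
$\nk v\le\sum_{i=1}^d|\ip{u_i}{v}|$ for all $v\in\R^d$.
\end{lemma}

\begin{proof}
Among the bases of the linear span of $K$ that consist of points of $K$,
choose one whose determinant has the largest absolute value. By Cramer's
rule, every point of $K$ has coordinates in $[-1,1]$ in this basis. If the
basis has fewer than $d$ vectors, repeat one of them.
\end{proof}

\begin{lemma}\label{curve}
At any time and for any $\delta>0$, the inspected assignments can be divided
into at most $d/\delta+1$ classes such that $\nk{F(x)-F(x')}\le\delta$
whenever $x$ and $x'$ are in the same class.
\end{lemma}

\begin{proof}
Let $g_j=F(x^{j+1})-F(x^j)$, and take $u_1,\ldots,u_d$ from
Lemma~\ref{spanner}. Every $\ip{u_i}{g_j}$ is non-negative, so
\[
\sum_{j<r}\nk{g_j}\le\sum_{i=1}^d\sum_{j<r}\ip{u_i}{g_j}
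=\sum_{i=1}^d\ip{u_i}{F(x^r)-F(x^1)}\le d .
\]
Classify $x^l$ by the integer part of $\delta^{-1}\sum_{j<l}\nk{g_j}$.
\end{proof}

\subsection{Correlation inequalities}\label{corrsec}

Let $H$ be a finite-dimensional Euclidean space with norm $|\cdot|$, and put
\[
\phi(v)=e^{-|v|^2/2}.
\]
A {\em step variable} is the difference of two independent Poisson
variables, each of mean $1/4$. Let $A$ be a finite multiset of vectors in
$H$, and let $\xi_a$, $a\in A$, be independent step variables. Define
\[
Z_A(v)=\E\,\phi\Big(\sum_{a\in A}\xi_a a-v\Big),\qquad
h(A)=-\ln Z_A(0),\qquad
Q_A(v)=-\ln\frac{Z_A(v)}{Z_A(0)} .
\]
Informally, $h(A)$ measures how unlikely a random walk with steps from $A$
is to end near the origin. The quantity $Q_A(v)$ measures how much less
likely it is to end near $v$. Unions of multisets will always add
multiplicities.

Let $\theta$ be a standard Gaussian vector in $H$. Then
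$\phi(v)=\E\cos(\theta\cdot v)$, and a step variable has characteristic
function $e^{-(1-\cos t)/2}$. Consequently,
\begin{equation}\label{fourier}
Z_A(v)=\E\big[\cos(\theta\cdot v)\,e_A(\theta)\big],\quad\mbox{where}\quad
e_A(\theta)=\exp\Big(-\frac12\sum_{a\in A}(1-\cos(\theta\cdot a))\Big).
\end{equation}
It follows that $h$ is non-negative and non-decreasing in $A$, and that
$Q_A$ is even and non-negative, with $Q_A(0)=0$.

\begin{lemma}\label{corr}
The following hold for all finite multisets and vectors in $H$.
\begin{enumerate}
\item $Q_A(u+v)+Q_A(u-v)\le2Q_A(u)+2Q_A(v)$.
\item The function $h$ is submodular:
$h(A\cup A'\cup A'')-h(A\cup A')\le h(A\cup A'')-h(A)$.
\item If $P$ is a linear map of norm at most $1$ from $H$ to another
Euclidean space, then $Q_{PA}(Pv)\le Q_A(v)$.
\item If $a\in A$, then $Q_A(a)\le22\,\big(h(A)-h(A\setminus\{a\})\big)$,
where one copy of $a$ is removed.
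\item $h(A\cup 2A')-h(A)\le2\sum_{a\in A'}Q_A(a)$, where
$2A'=\{2a:a\in A'\}$.
\end{enumerate}
\end{lemma}

The second statement says that $Z_A(0)$ is log-supermodular in $A$. The
first three statements are versions of inequalities in~\cite{Gin,RS,Pri},
and the last two are consequences suited to our purpose. The Appendix
contains complete proofs.

\section{Main result}\label{main}

In this section, ``polynomial'' means polynomial in $n$, $d$ and $1/\eps$,
with a degree that may depend on $D$. A call to a solver counts as one step.
We assume that $1/\eps$ is an integer.

\begin{theorem}\label{mainthm}
For every finite $D$ there is a randomized polynomial-time algorithm with
the following property. Given a binary instance with hidden weights $w$, a
number $\eps>0$ and an $\alpha$-solver for the constraints of the instance,
it works from comparisons and, with probability at least $9/10$, returns an
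assignment of value at least $\alpha\Opt(w)-\eps W$.
\end{theorem}

\begin{proof}
Fix an optimal assignment $x^*$. Proposition~\ref{list} below provides a
procedure that inspects polynomially many assignments and outputs a
polynomial-size list of vectors. With probability at least $9/10$, the
list contains a vector $v$ with $\nk{F(x^*)-v}\le\eps/4$. We apply the
procedure of Proposition~\ref{round} to every vector in the list. For the
vector $v$, it produces polynomially many assignments, one of which has value
at least $\alpha\Opt(w)-\eps$. We return the best of all the assignments
produced, found by comparisons.

The two propositions are proved in the rest of this section.
Subsection~\ref{affinesec} treats functions that become affine after a
random choice. Subsections~\ref{linearsec} and~\ref{bilinearsec} construct
a sampler for linear and bilinear maps. Subsection~\ref{listsec} decomposes
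$F$ into parts of these kinds, and Subsection~\ref{roundsec} turns the
vector $v$ into an assignment.
\end{proof}

We first record the consequences. The first of them solves
Problem~\ref{problem} for binary predicates.

\begin{corollary}\label{transfer}
Let $\F$ be binary. If weighted $\MCSP(\F)$ has a deterministic or
randomized polynomial-time algorithm with ratio $\alpha$, then it has a
randomized algorithm from comparisons with ratio $\alpha-\eps$, whose running
time is polynomial in $n$, $d$ and $1/\eps$. Hence the supremum of the ratios
achievable in randomized polynomial time is the same for hidden and for known
weights. In particular, {\sc Max Cut} can be approximated from comparisons
with ratio $0.878$.
\end{corollary}

\begin{proof}
Use the given algorithm as the solver. If it is randomized, repeat each call
so that the probability of any failure is at most $1/10$. A uniformly random
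assignment satisfies each constraint with probability at least $|D|^{-2}$,
so $W\le|D|^2\Opt(w)$. Now apply Theorem~\ref{mainthm} with $\eps/|D|^2$ in
place of $\eps$. Conversely, known weights allow one to answer comparisons.
The last claim follows from Example~\ref{maxcut}.
\end{proof}

\begin{corollary}\label{exact}
Let $\F$ be binary, and suppose that weighted $\MCSP(\F)$ is solvable in
polynomial time. If the hidden weights are integers between $0$ and a known
bound $U$, then an optimal assignment can be found from comparisons in
randomized time polynomial in $n$, $d$ and $U$. The same holds for the
minimum $s$--$t$ cut problem in directed or undirected graphs, even if the
set of arcs is hidden.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{mainthm} with $\alpha=1$ and $\eps=1/(2dU)$. The loss is
less than $1$, and all values are integers. For cuts, apply
Example~\ref{mincut} to the complete digraph.
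\end{proof}

\begin{corollary}\label{three}
Let $\F$ be as in Theorem~\ref{jkk}, and assume that it is binary. If $\F$ is
supermodular on some chain on $D$, then $\MCSP(\F)$ has a fully polynomial
randomized approximation scheme from comparisons. Otherwise it has no
randomized polynomial-time approximation scheme, unless
${\bf NP}\subseteq{\bf BPP}$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{jkk} with Corollary~\ref{transfer}.
\end{proof}

For the rest of the section we assume that $D$ is the group $\Z_2^k$, and we
put $q=2^k$. This loses no generality. We may compose all predicates with a
surjection from a suitable $\Z_2^k$ onto the original domain, and
comparisons and solver calls translate directly. We use a parameter
$\delta\le 1/2$, where $1/\delta$ is a polynomially bounded integer to be
chosen in Subsection~\ref{listsec}. Put
\[
m=q^2,\qquad \eta=\frac1{100q^4},\qquad N=(2d/\delta+2)^m,\qquad
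\tau=3d(n+1)\delta .
\]

\subsection{Affine families}\label{affinesec}

A {\em signed average} is a vector of the form
\[
\frac1m\sum_{j=1}^m\pm F(x_{(j)}),
\]
where $x_{(1)},\ldots,x_{(m)}$ are assignments, not necessarily distinct.
Signed averages lie in $[-1,1]^d$, and there are at most $(2q^n)^m$ of them.
To inspect a signed average is to inspect its $m$ assignments.

Classify the inspected signed averages by their sequences of signs and of
classes from Lemma~\ref{curve}. There are at most $N$ such sequences, and two
averages with the same sequence are at distance at most $\delta$. This gives
the following fact.
\begin{itemize}
\item[$(*)$] At any time, a set of inspected signed averages whose pairwise
$\nk\cdot$-distances exceed $\delta$ has at most $N$ elements.
\end{itemize}

\begin{definition}
An {\em affine family} is a map $\Lambda:\Omega\times\{\pm1\}^p\to\R^d$, where
$0\le p\le n$ and $\Omega$ is a finite set that can be sampled uniformly in
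polynomial time, such that
\begin{enumerate}
\item for each $z\in\Omega$, the map $y\mapsto\Lambda(z,y)$ is affine;
\item each $\Lambda(z,y)$ is a signed average, whose signs and assignments can
be computed in polynomial time.
\end{enumerate}
A set $C\subseteq\R^d$ {\em covers} $z\in\Omega$ if, for every
$y\in\{\pm1\}^p$, there is $c\in C$ with $\nk{\Lambda(z,y)-c}\le\tau$.
\end{definition}

\begin{lemma}\label{scan}
Given an affine family, one can in polynomial time inspect some assignments
and output a set $C$ of at most $N$ signed averages with the following
property. With probability at least $1-\eta$, the set $C$ covers at least a
$1-\eta$ fraction of $\Omega$.
\end{lemma}

\begin{proof}
Draw independent uniform elements $z_1,\ldots,z_M$ of $\Omega$, where $M$ is
specified below. For each $z=z_l$ we run a dynamic program with trimming, as
in approximation schemes for subset sum~\cite{IK}.

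Let $Y_0$ consist of the all-one vector, and inspect its image under
$\Lambda(z,\cdot)$. For $j=1,\ldots,p$, let $Y_j'$ consist of the vectors in
$Y_{j-1}$ and their copies with the $j$th entry changed to $-1$. Inspect
$\Lambda(z,y)$ for all $y\in Y_j'$. Then greedily choose a maximal subset
$Y_j\subseteq Y_j'$ whose images have pairwise distances greater than
$\delta$. By~$(*)$, $|Y_j|\le N$.

We claim that if all entries of $y$ after the $j$th are $1$, then
$\Lambda(z,y)$ is within $j\delta$ of $\Lambda(z,y')$ for some $y'\in Y_j$.
This is clear for $j=0$. For $j>0$, set the $j$th entry of $y$ to $1$, and
approximate the resulting vector by an element of $Y_{j-1}$. Now give both
vectors the original $j$th entry of $y$. Since $\Lambda(z,\cdot)$ is affine,
this does not change the difference of their images. Passing from $Y_j'$ to
$Y_j$ adds at most $\delta$, and the claim follows.

After processing all samples, collect the images of all the final sets
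$Y_p$. Let $C$ be a maximal subset of them with pairwise distances greater
than $\delta$. Then $|C|\le N$, and every $\Lambda(z_l,y)$ is within
$\delta'=(n+1)\delta$ of $C$.

It remains to pass from the samples to $\Omega$. Both $K$ and $C$ depend on
the samples, so we use a union bound over short descriptions, as
in~\cite{BEHW}. Take $u_1,\ldots,u_d$ from Lemma~\ref{spanner} for the current
$K$. Round their entries down to multiples of $\delta'/(2d)$, obtaining
$\tilde u_1,\ldots,\tilde u_d$. For $v\in[-2,2]^d$ we have
$|\ip{u_i-\tilde u_i}{v}|\le\delta'$. Define
\[
\Omega(\tilde u,C)=\big\{z\in\Omega:\ \forall y\ \exists c\in C\ \forall i\quad
|\ip{\tilde u_i}{\Lambda(z,y)-c}|\le2\delta'\big\}.
\]
This set contains all the samples. By Lemma~\ref{spanner}, every $z$ in it is
covered by $C$, because $3d\delta'=\tau$.

The pair $(\tilde u,C)$ belongs to a collection that is fixed in advance and
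has size at most
\[
T=(2d/\delta'+1)^{d^2}\big((2q^n)^m+1\big)^N .
\]
The probability that some pair in this collection defines a set of density
less than $1-\eta$ containing all the samples is at most $T(1-\eta)^M$. This
is at most $\eta$ once $M\ge\eta^{-1}\ln(T/\eta)$, so a polynomial $M$
suffices.
\end{proof}

\subsection{Sampling the values of a linear map}\label{linearsec}

Put $J=\lceil\log_2n\rceil+1$ and $R=2^J$, so that $2n\le R\le4n$. For
$p\le n$ we define a distribution $\mu_p$ on $\Z^p$. Let
$V_0=\{1,\ldots,p\}$. For $j=0,\ldots,J-1$, obtain $V_{j+1}$ from $V_j$ by
keeping each element independently with probability $1/2$. Take independent
step variables $\xi_{ij}$, and let $\mu_p$ be the distribution of the vector
$Y$ with entries
\[
Y_i=1+2\sum_{j<J:\ i\in V_j}2^j\xi_{ij}.
\]

For a linear map $\ell$ from $\R^p$ to a Euclidean space $H$, put
\[
\kappa(\ell)=\E\,\phi\big(\ell(s)-\ell(s')\big),
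\]
where $s$ and $s'$ are independent and uniform in $\{\pm1\}^p$. This is a
smoothed collision probability. We show that if collisions are frequent, then
$\ell(Y)$ is often close to any prescribed value of $\ell$ on the cube. Let
$\gamma=529$.

\begin{proposition}\label{linear}
For every linear map $\ell:\R^p\to H$ and every $y\in\{\pm1\}^p$, a vector
$Y\sim\mu_p$ satisfies
\[
\E\,\phi\big(\ell(Y-y)/R\big)\ge\tfrac14\,\kappa(\ell)^\gamma .
\]
\end{proposition}

\begin{proof}
Let $a_i$ be twice the image under $\ell$ of the $i$th unit vector. Write
$y_i=1+2b_i$ with $b_i\in\{0,-1\}$. Define
\[
A_j=\{a_i:i\in V_j\},\qquad \widehat A_j=(2^j/R)A_j,\qquad
v_j=\sum_{i\in V_j}b_ia_i ,
\]
where $A_j$ is a multiset. For $l<J$, let
$T_l=\widehat A_l\cup\cdots\cup\widehat A_{J-1}$. Conditionally on the sets
$V_j$, the expectation in the statement equals
\begin{equation}\label{target}
Z_{T_0}(v_0/R)=\exp\big(-h(T_0)-Q_{T_0}(v_0/R)\big).
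\end{equation}
Put $h_0=h(A_0)$. Since $(1+\cos t)/2\le e^{-(1-\cos t)/2}$,
formula~(\ref{fourier}) gives
\begin{equation}\label{kappa}
\kappa(\ell)=\E\prod_{i=1}^p\frac{1+\cos(\theta\cdot a_i)}2\le e^{-h_0}.
\end{equation}
We will bound both terms in the exponent of~(\ref{target}) by means of the
sums
\[
S_j=\sum_{i\in V_j}Q_{A_j}(a_i),\qquad j<J .
\]

\medskip\noindent\underline{Step 1.} {\em The sums $S_j$ are small in total.}
By the submodularity of $h$,
\[
h(A_j)-h(A_{j+1})\ge\sum_{i\in V_j\setminus V_{j+1}}
\big(h(A_j)-h(A_j\setminus\{a_i\})\big).
\]
Given $V_j$, each of its elements is missing from $V_{j+1}$ with probability
$1/2$. Thus Lemma~\ref{corr}(4) gives
$\E S_j\le44\,\E[h(A_j)-h(A_{j+1})]$. These bounds telescope:
\begin{equation}\label{step1}
\E\sum_{j<J}S_j\le44h_0 .
\end{equation}

\medskip\noindent\underline{Step 2.} {\em The term $h(T_0)$.}
Let $l\le J-2$. As $T_{l+1}$ contains $\widehat A_{l+1}$, submodularity gives
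\[
h(T_l)-h(T_{l+1})\le h(\widehat A_l\cup\widehat A_{l+1})-h(\widehat A_{l+1}).
\]
The multiset $\widehat A_{l+1}$ is obtained by doubling some of the vectors
in $\widehat A_l$. Apply Lemma~\ref{corr}(5), and then Lemma~\ref{corr}(3)
with $P$ equal to multiplication by $2^l/R$. We get
\[
h(\widehat A_l\cup\widehat A_{l+1})\le h(\widehat A_l)+2S_l .
\]
Now sum over $l$, using $T_{J-1}=\widehat A_{J-1}$. Since
$\phi(v/R)\ge\phi(v)$ for all $v$, we have $h(\widehat A_0)\le h_0$. Hence
\begin{equation}\label{step2}
h(T_0)\le h_0+2\sum_{j<J}S_j .
\end{equation}

\medskip\noindent\underline{Step 3.} {\em The term $Q_{T_0}(v_0/R)$.}
Put $\sigma_j=v_j-2v_{j+1}$ for $j<J$. Given $V_j$, the vector $\sigma_j$ is
the sum of the vectors $b_ia_i$, $i\in V_j$, with independent uniform signs.
Applying Lemma~\ref{corr}(1) to one sign at a time, we obtain
\begin{equation}\label{step3a}
\E\big[Q_{A_j}(\sigma_j)\mid V_j\big]\le S_j .
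\end{equation}

Suppose that $V_J=\emptyset$. Then $v_0=\sum_{j<J}2^j\sigma_j$. In the
orthogonal sum $H^J$, place $A_j$ in the $j$th summand, and let $A$ be the
union of these multisets. The function $Z_A$ is a product over the summands,
so
\[
Q_A(\sigma_0,\ldots,\sigma_{J-1})=\sum_{j<J}Q_{A_j}(\sigma_j).
\]
The map $P(u_0,\ldots,u_{J-1})=R^{-1}\sum_j2^ju_j$ has norm at most $1$,
because $\sum_{j<J}4^j\le R^2$. It sends $A$ to $T_0$ and
$(\sigma_0,\ldots,\sigma_{J-1})$ to $v_0/R$. By Lemma~\ref{corr}(3),
\begin{equation}\label{step3b}
Q_{T_0}(v_0/R)\le\sum_{j<J}Q_{A_j}(\sigma_j)
\qquad\mbox{whenever } V_J=\emptyset.
\end{equation}

\medskip
To finish, consider the non-negative random variable
$\sum_{j<J}(2S_j+Q_{A_j}(\sigma_j))$. By~(\ref{step1}) and~(\ref{step3a}), its
mean is at most $132h_0$. Hence it exceeds $528h_0$ with probability at most
$1/4$. Also, $V_J\ne\emptyset$ with probability at most $p/R\le1/2$. With
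probability at least $1/4$, neither event occurs. In that case,
(\ref{step2}) and~(\ref{step3b}) show that~(\ref{target}) is at least
$e^{-529h_0}$. It remains to apply~(\ref{kappa}).
\end{proof}

\subsection{Sampling the values of a bilinear map}\label{bilinearsec}

Since $\mu_p$ does not depend on $\ell$, we can apply
Proposition~\ref{linear} to each argument of a bilinear map in turn. Put
\[
\rho=N^{-11\gamma^2},\qquad \lambda=\sqrt{2\ln(1/\rho)} .
\]

\begin{proposition}\label{bilinear}
Let $B:\R^p\times\R^{p'}\to H$ be bilinear, where $p,p'\le n$. Let
$C_1,C_2\subseteq H$ have at most $N$ elements each. Call $s\in\{\pm1\}^p$
{\em good} if $B(s,t)$ is within $1/4$ of $C_1$ for all $t\in\{\pm1\}^{p'}$.
Call $t\in\{\pm1\}^{p'}$ {\em good} if $B(s,t)$ is within $1/4$ of $C_2$ for
all $s\in\{\pm1\}^p$. Suppose that, on each side, at least a $1-\eta$ fraction
of the sign vectors is good. Then, for all sign vectors $s^*,t^*$, independent
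vectors $X\sim\mu_p$ and $Y\sim\mu_{p'}$ satisfy
\[
\Pr\big[\,|B(X,Y)-B(s^*,t^*)|\le48n^2\lambda\,\big]\ge\rho .
\]
\end{proposition}

\begin{proof}
We will bound from below the quantity
\[
\Phi=\E\Big[\phi\Big(\frac{B(X,Y-t^*)}{2R^2}\Big)\,
\phi\Big(\frac{B(X-s^*,t^*)}{R}\Big)\Big].
\]
Let $s,s'\in\{\pm1\}^p$ and
$t_1,t_1',\ldots,t_\gamma,t_\gamma'\in\{\pm1\}^{p'}$ be independent and
uniform. Put $z_j=t_j-t_j'$ and $z=(z_1,\ldots,z_\gamma)$.

Fix $X$, and apply Proposition~\ref{linear} to $\ell=B(X,\cdot)/(2R)$. We
write the $\gamma$th power of $\kappa(\ell)$ as an expectation over $z$, and
then use the inequalities $\phi((u+v)/2)\ge\phi(u)\phi(v)$ and
$\phi(v/R)\ge\phi(v)$. This gives
\begin{align*}
\E_Y\,\phi\Big(\frac{B(X,Y-t^*)}{2R^2}\Big)
&\ge\frac14\,\E_z\prod_{j=1}^\gamma\phi\Big(\frac{B(X,z_j)}{2R}\Big)\\
&\ge\frac14\,\E_z\prod_{j=1}^\gamma
\phi\Big(\frac{B(X-s^*,z_j)}{R}\Big)\,\phi\big(B(s^*,z_j)\big).
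\end{align*}
For fixed $z$, define a number $\pi_z\le1$ and a linear map
$\ell_z:\R^p\to H^{\gamma+1}$ by
\[
\pi_z=\prod_{j=1}^\gamma\phi\big(B(s^*,z_j)\big),\qquad
\ell_z(x)=\big(B(x,t^*),B(x,z_1),\ldots,B(x,z_\gamma)\big).
\]
A second application of Proposition~\ref{linear}, followed by
$\pi_z\ge\pi_z^\gamma$ and Jensen's inequality, gives
\[
\Phi\ge\frac14\,\E_z\Big[\pi_z\,\E_X\,\phi\big(\ell_z(X-s^*)/R\big)\Big]
\ge\frac1{16}\,\E_z\big[\pi_z\,\kappa(\ell_z)^\gamma\big]
\ge\frac1{16}\,\Psi^\gamma,
\]
where
\[
\Psi=\E_z\big[\pi_z\,\kappa(\ell_z)\big]
=\E\Big[\phi\big(B(s-s',t^*)\big)\prod_{j=1}^\gamma
\phi\big(B(s^*,z_j)\big)\,\phi\big(B(s-s',z_j)\big)\Big].
\]

We now estimate $\Psi$. Write $\mathbf t=(t_1,\ldots,t_\gamma)$ and
$\mathbf t'=(t_1',\ldots,t_\gamma')$. Since $(\gamma+1)\eta\le1/2$, the
vectors $s,t_1,\ldots,t_\gamma$ are all good with probability at least $1/2$.
When they are, each of the $2\gamma+1$ vectors
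\[
B(s,t^*),\qquad B(s,t_j),\qquad B(s^*,t_j)\qquad(1\le j\le\gamma)
\]
is within $1/4$ of a point of $C_1$ (for the first two kinds) or of $C_2$ (for
the third kind). There are at most $N^{2\gamma+1}$ choices for these points.
Hence a single choice works for a set $\mathcal E$ of pairs $(s,\mathbf t)$
of density at least $\frac12N^{-2\gamma-1}\ge N^{-2\gamma-2}$.

By two applications of the Cauchy--Schwarz inequality, the four pairs
$(s,\mathbf t)$, $(s',\mathbf t)$, $(s,\mathbf t')$, $(s',\mathbf t')$ all
belong to $\mathcal E$ with probability at least $N^{-8\gamma-8}$. On this
event, each of the $2\gamma+1$ arguments of $\phi$ in $\Psi$ has norm at most
$1$. Each factor is then at least $e^{-1/2}\ge1/N$. Therefore
$\Psi\ge N^{-10\gamma-9}$, and
\[
\Phi\ge N^{-10\gamma^2-9\gamma-4}\ge2\rho .
\]

If one of the two arguments of $\phi$ in the definition of $\Phi$ has norm
greater than $\lambda$, then the product is less than $\rho$. The product
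never exceeds $1$. So, with probability at least $\rho$, both arguments have
norm at most $\lambda$. In that case the identity
\[
B(X,Y)-B(s^*,t^*)=B(X,Y-t^*)+B(X-s^*,t^*)
\]
bounds the error by $(2R^2+R)\lambda\le48n^2\lambda$.
\end{proof}

\subsection{Listing the vectors $F(x)$}\label{listsec}

For $a,g\in D=\Z_2^k$, let $\chi_a(g)=(-1)^{a\cdot g}$. Every constraint
depends on at most two variables, so $F$ has a Fourier expansion
\begin{equation}\label{expansion}
F(x)=\widehat F_\emptyset+\sum_i\sum_{a\ne0}\chi_a(x_i)\widehat F_i^a
+\sum_{i<j}\sum_{a,b\ne0}\chi_a(x_i)\chi_b(x_j)\widehat F_{ij}^{ab}.
\end{equation}
The coefficients are rational vectors in $[-1,1]^d$, which can be computed
from the constraints. For $i>j$ put
$\widehat F_{ij}^{ab}=\widehat F_{ji}^{ba}$. We assign to the three kinds of
terms in~(\ref{expansion}) the {\em types} $0$, $a$ and $a+b$, respectively.
Adding $g\in D$ to all variables of a term of type $c$ multiplies the term by
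$\chi_c(g)$. Let $F_c$ be the sum of the terms of type $c$. We will use two
kinds of affine families.

\medskip\noindent\underline{The families $\Lambda_c$.}
For $I\subseteq\{1,\ldots,n\}$, let $x+g_I$ denote the assignment obtained
from $x$ by adding $g$ to the variables in $I$. By the orthogonality of
characters,
\[
F_c(x)=\frac1q\sum_{g\in D}\chi_c(g)\,F(x+g_{\{1,\ldots,n\}}).
\]
Repeating each summand $q$ times shows that $F_c(x)$ is a signed average.

Let $D_c=\{g\in D:\chi_c(g)=1\}$. For $c=0$, take $\Omega=D^n$, $p=0$ and
$\Lambda_0(z)=F_0(z)$. For $c\ne0$, fix an element $o_c\notin D_c$. Given
$z\in\Omega=D_c^n$ and $y\in\{\pm1\}^n$, define an assignment $x$ by $x_i=z_i$
if $y_i=1$, and $x_i=z_i+o_c$ otherwise. Put $\Lambda_c(z,y)=F_c(x)$.

To see that this is affine in $y$, note that $\chi_a(x_i)$ equals
$\chi_a(z_i)$ if $\chi_a(o_c)=1$, and equals $\chi_a(z_i)y_i$ otherwise. In a
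term with two variables and $a+b=c$, we have $\chi_a(o_c)\chi_b(o_c)=-1$. So
exactly one of its two factors depends on $y$.

\medskip\noindent\underline{The bilinear families.}
For disjoint sets of variables $I,I'$ and for $a,b\ne0$, define
\[
B_{I,I'}^{ab}(s,t)=\sum_{i\in I}\sum_{j\in I'}s_it_j\widehat F_{ij}^{ab},
\qquad s\in\R^I,\ t\in\R^{I'} .
\]
Given sign vectors $s$ and $t$, choose an assignment $x$ with
$\chi_a(x_i)=s_i$ on $I$ and $\chi_b(x_j)=t_j$ on $I'$. Then
\[
B_{I,I'}^{ab}(s,t)=\frac1{q^2}\sum_{g,g'\in D}\chi_a(g)\chi_b(g')\,
F(x+g_I+g'_{I'}).
\]
Indeed, the only terms of~(\ref{expansion}) that survive this averaging have
one variable in $I$ with character $\chi_a$ and one in $I'$ with character
$\chi_b$. Thus each such map gives two affine families. In the first, $s$
plays the role of $z$ and $t$ that of $y$. In the second, the roles are
exchanged.

\medskip
The next lemma shows that these families account for $F$ at every assignment.
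For $r\in D^n$, divide the variables into the blocks $I_g=\{i:r_i=g\}$,
$g\in D$. Fix any linear order on $D$, and let $\mathcal B_r$ be the
collection of the maps $B_{I_g,I_{g'}}^{ab}$ with $g<g'$ and $a,b\ne0$. It has
at most $q^4/2$ members.

\begin{lemma}\label{decomp}
Fix an assignment $x$. For every $r\in D^n$ we can write
\[
F(x)=\sum_{c\in D}\Lambda_c(z^c,y^c)
+\sum_{B\in\mathcal B_r}\big(B(s_B,t_B)-B(s'_B,t'_B)\big),
\]
where $y^c,s_B,t_B,s'_B,t'_B$ are sign vectors ($y^0$ is empty) and
$z^c\in D_c^n$. This can be done so that, if $r$ is uniform in $D^n$, then each
$z^c$ is uniform in $D_c^n$.
\end{lemma}

\begin{proof}
For each $c$, define $P_c:D\to D_c$ by $P_c(g)=g$ if $g\in D_c$, and
$P_c(g)=g+o_c$ otherwise. This map sends the uniform distribution on $D$ to
the uniform distribution on $D_c$. Let $x^c$ be the assignment with
$x_i^c=x_i+P_c(r_i)$. Then $F_c(x^c)=\Lambda_c(z^c,y^c)$, where
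$z_i^c=P_c(x_i)+P_c(r_i)$ and, for $c\ne0$, $y_i^c=\chi_c(x_i)$. This gives the
claim about distributions.

Let $G_c$ be the sum of the terms of type $c$ that have two variables in
different blocks. Every other term of type $c$ has all its variables in one
block $I_g$. Passing from $x$ to $x^c$ multiplies such a term by
$\chi_c(P_c(g))=1$. Hence
\[
F_c(x)=F_c(x^c)+G_c(x)-G_c(x^c).
\]
At any assignment, $G_c$ is the sum of the maps in $\mathcal B_r$ with
$a+b=c$, evaluated at sign vectors. Summing over $c$ proves the lemma.
\end{proof}

\begin{proposition}\label{list}
There is a randomized polynomial-time procedure that inspects some
assignments and outputs a list $L$ of rational vectors with polynomially
bounded entries, such that the following holds. For every fixed assignment
$x^*$, with probability at least $9/10$, some $v\in L$ satisfies
$\nk{F(x^*)-v}\le\eps/4$.
\end{proposition}

\begin{proof}
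The procedure has five stages, which use independent random choices.
\begin{enumerate}
\item For each $c\in D$, apply Lemma~\ref{scan} to $\Lambda_c$, obtaining a set
$C_c$.
\item Choose $r\in D^n$ uniformly.
\item For each $B\in\mathcal B_r$, apply Lemma~\ref{scan} to both affine
families given by $B$. The purpose of this stage is to make $K$ smaller. Its
output sets are needed only in the analysis.
\item For each $B\in\mathcal B_r$, form a list $L_B$ of at least
$\rho^{-1}\ln(1/\eta)$ independent samples of $B(X,Y)$, with $X$ and $Y$ as in
Proposition~\ref{bilinear}.
\item Output all vectors
$\sum_cv_c+\sum_{B\in\mathcal B_r}(v_B-v_B')$ with $v_c\in C_c$ and
$v_B,v'_B\in L_B$.
\end{enumerate}
Both $N$ and $1/\rho$ are polynomial, and the sums in the last stage have a
bounded number of terms. So $L$ has polynomial size.

Apply Lemma~\ref{decomp} to $x^*$. The vector $r$ is independent of the first
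stage, so each $z^c$ is uniform and independent of that stage. Except with
probability $2q\eta$, every $z^c$ is therefore covered by $C_c$. In that case,
each $\Lambda_c(z^c,y^c)$ is within $\tau$ of $C_c$.

Except with probability $q^4\eta$, all applications of Lemma~\ref{scan} in the
third stage succeed. Suppose that they do. Take $u_1,\ldots,u_d$ from
Lemma~\ref{spanner} for the polytope $K$ at the end of that stage. Define a
linear map from $\R^d$ to the Euclidean space $\R^d$ by
\[
\Theta(v)=\frac1{4\tau\sqrt d}\,\big(\ip{u_1}{v},\ldots,\ip{u_d}{v}\big).
\]
It satisfies
\[
|\Theta(v)|\le\frac{\nk v}{4\tau}\qquad\mbox{and}\qquad
\nk v\le4d\tau\,|\Theta(v)| .
\]
By the first inequality, Proposition~\ref{bilinear} applies to
$\Theta\circ B$ for every $B\in\mathcal B_r$. By the second, a sample in $L_B$
is within
\[
\tau'=192\,dn^2\lambda\tau
\]
of any prescribed value $B(s^*,t^*)$, in the seminorm $\nk\cdot$, with
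probability at least $\rho$. So the whole list $L_B$ misses this value with
probability at most $\eta$. At most $q^4$ such values occur in
Lemma~\ref{decomp}, and they are determined before the fourth stage.

The total probability of failure is at most $(2q+2q^4)\eta\le1/25$. If there
is no failure, some $v\in L$ satisfies
\[
\nk{F(x^*)-v}\le q\tau+q^4\tau'
=O\Big(d^2n^3\,\delta\sqrt{\ln(d/\delta)}\Big),
\]
where the implied constant depends only on $q$. A polynomially bounded choice
of $1/\delta$ makes this at most $\eps/4$.

Finally, the procedure draws polynomially many Poisson variables. We replace
each by a variable with polynomially bounded range and dyadic probabilities,
so that the total variation distances add up to at most $1/100$. This can be
done in polynomial time. It makes all entries of the output polynomially
bounded, and the success probability remains above $9/10$.
\end{proof}

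\subsection{From a vector to an assignment}\label{roundsec}

The last step uses no comparisons. Its idea, using an approximation algorithm
to separate in the space of weights, is that of Carr and Vempala~\cite{CV}.

\begin{proposition}\label{round}
Given $K$, an $\alpha$-solver, and a rational vector $v$ with polynomially
bounded entries, one can compute in polynomial time a set of assignments with
the following property. If $\nk{F(x^*)-v}\le\eps/4$ for an optimal assignment
$x^*$, then the set contains an assignment of value at least
$\alpha\Opt(w)-\eps$.
\end{proposition}

\begin{proof}
Start with the polytope $K'=K$. While $K'$ is non-empty, find its point $u$ of
least Euclidean norm, and call the solver on $u$. Record the resulting
assignment $x$, and replace $K'$ by
\begin{equation}\label{cut}
\{u'\in K':\ip{u'}{F(x)-\alpha v}\le-\eps/2\}.
\end{equation}
Put $\beta=\eps^2/(16d(1+\|v\|_\infty)^2)$, and stop in any case after
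$\lceil1/\beta\rceil+2$ rounds. The point $u$ can be computed exactly in
polynomial time by convex quadratic programming~\cite{KTK}. The coefficients
in~(\ref{cut}) do not involve $u$, so bit lengths stay polynomial.

Assume that $\nk{F(x^*)-v}\le\eps/4$. In each round, $u\in K$, and so
\[
\ip{u}{F(x)}\ge\alpha\Opt(u)\ge\alpha\ip{u}{F(x^*)}\ge\alpha\ip uv-\eps/4 .
\]
If there is a next round, its point $u^+$ therefore satisfies
$\ip{u-u^+}{F(x)-\alpha v}\ge\eps/4$. By the Cauchy--Schwarz inequality,
$|u-u^+|^2\ge\beta$. The point $u$ has least norm in a convex set containing
$u^+$, so
\[
|u^+|^2\ge|u|^2+|u-u^+|^2\ge|u|^2+\beta .
\]
All points of $\Delta$ have norm at most $1$. Hence $K'$ becomes empty before
the limit on the number of rounds is reached.

Since $w\in K$, the vector $w$ must violate one of the added inequalities. The
corresponding assignment $x$ satisfies
\[
\ip w{F(x)}>\alpha\ip wv-\eps/2\ge\alpha\ip w{F(x^*)}-3\eps/4
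\ge\alpha\Opt(w)-\eps. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{mainthm}.

\section{Conclusion}\label{concl}

We have shown that binary \MCSP\ can be approximated as well from comparisons
as from known weights, over every finite domain. The reduction calls the
solver only on the given list of constraints. It therefore also transfers
algorithms that depend on the structure of the instance, such as those for
planar graphs, provided that this structure is known. The degree of our
polynomial is very large, and we have not tried to reduce it.

Two questions remain open. The first is exact optimization with arbitrary
real weights, already for the minimum $s$--$t$ cut problem.
Corollary~\ref{exact} is pseudo-polynomial. A scaling argument would seem to
need a version of Proposition~\ref{list} for the near-optimal cuts alone. These
cuts are subject to implications between variables, while our proof uses the
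product structure of $D^n$.

The second question is whether Theorem~\ref{mainthm} holds for larger
arities. Subsections~\ref{affinesec} and~\ref{roundsec} do not use the bound on
the arity. The obstacle is in Subsection~\ref{listsec}: with ternary
constraints, the maps $\Lambda_c(z,\cdot)$ can have cubic terms, and
Lemma~\ref{scan} no longer applies to them.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{corr}}

For a bounded function $f$ on $H$, write
\[
\av f_A=\frac{\E[f(\theta)e_A(\theta)]}{\E[e_A(\theta)]},\qquad
G_A(v)=\av{\cos(\theta\cdot v)}_A=e^{-Q_A(v)} .
\]
Thus $0<G_A(v)\le1$ and $h(A\cup A')-h(A)=-\ln\av{e_{A'}}_A$.

\subsubsection*{Statement 1}

We duplicate the variables, as in~\cite{Gin,RS}. Let $\theta'$ be an
independent copy of $\theta$. The vectors $\zeta=(\theta+\theta')/2$ and
$\zeta'=(\theta-\theta')/2$ are independent and identically distributed.
Moreover,
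\[
e_A(\theta)e_A(\theta')
=e^{-|A|}\exp\Big(\sum_{a\in A}\cos(\zeta\cdot a)\cos(\zeta'\cdot a)\Big)
=\sum_lc_l\,g_l(\zeta)g_l(\zeta').
\]
The last series is obtained by expanding the exponential. Its coefficients
$c_l$ are non-negative and have a finite sum, and each $g_l$ is a product of
cosines. In particular, each $g_l$ is even.

Since $e_A$ is even, formula~(\ref{fourier}) gives
\[
Z_A(u)Z_A(v)=\E\big[\cos(\theta\cdot u+\theta'\cdot v)\,
e_A(\theta)e_A(\theta')\big].
\]
We have $\theta\cdot u+\theta'\cdot v=\zeta\cdot(u+v)+\zeta'\cdot(u-v)$. Expand
the cosine of this sum. The terms containing sines have mean zero, because the
$g_l$ are even. With $\Gamma_l(x)=\E[\cos(\zeta\cdot x)g_l(\zeta)]$, we obtain
\[
Z_A(u)Z_A(v)=\sum_lc_l\,\Gamma_l(u+v)\Gamma_l(u-v).
\]
In particular, $Z_A(x)Z_A(0)=\sum_lc_l\Gamma_l(x)^2$ for all $x$. The
Cauchy--Schwarz inequality now yields
\begin{equation}\label{par}
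G_A(u)^2G_A(v)^2\le G_A(u+v)\,G_A(u-v),
\end{equation}
which is Statement 1.

\subsubsection*{Statement 2}

By~(\ref{par}) and the inequality of arithmetic and geometric means,
\[
\av{\cos(\theta\cdot u)\cos(\theta\cdot v)}_A
=\frac{G_A(u+v)+G_A(u-v)}2\ge G_A(u)G_A(v).
\]
Call $f$ a {\em mixture} if $f(\theta)=\E_U\cos(\theta\cdot U)$ for some random
vector $U$. Averaging the last inequality shows that
\begin{equation}\label{pos}
\av{ff'}_A\ge\av f_A\av{f'}_A\qquad\mbox{for all mixtures } f,f'.
\end{equation}
Each $e_{A'}$ is a mixture, with $U=\sum_{a\in A'}\xi_aa$. Taking $f=e_{A'}$
and $f'=e_{A''}$ gives Statement 2. Taking $f=e_{A'}$ and
$f'=\cos(\theta\cdot v)$ gives
\begin{equation}\label{mono}
G_{A\cup A'}(v)\ge G_A(v).
\end{equation}

\subsubsection*{Statement 3}

Put $\Sigma=P^{\mathsf T}P$, so that $0\preceq\Sigma\preceq I$. The number
$Z_{PA}(Pv)$ is given by~(\ref{fourier}) with $\theta$ replaced by a centred
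Gaussian vector of covariance $\Sigma$. Suppose first that $\Sigma$ is
invertible. The density of this vector is proportional to the standard
Gaussian density multiplied by
\[
f(\theta)=\exp\big(-\theta^{\mathsf T}(\Sigma^{-1}-I)\theta/2\big).
\]
The function $f$ is a mixture, with $U$ Gaussian of covariance
$\Sigma^{-1}-I$. By~(\ref{pos}),
\[
G_{PA}(Pv)=\frac{\av{f(\theta)\cos(\theta\cdot v)}_A}{\av f_A}\ge G_A(v).
\]
In general, replace $\Sigma$ by $(1-t)\Sigma+tI$ and let $t$ tend to $0$. The
expectations converge, since the integrands are bounded and continuous.

\subsubsection*{Statement 4}

Let $A'=A\setminus\{a\}$ and $\omega=h(A)-h(A')$. Let $p_j$ be the probability
that a step variable equals $j$. Then $p_1=p_{-1}\ge e^{-1/2}/4$. Conditioning
on $\xi_a$ gives
\[
e^{-\omega}=\sum_{j\in\Z}p_j\,G_{A'}(ja)\le1-2p_1\big(1-G_{A'}(a)\big).
\]
Together with~(\ref{mono}), this shows that
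\[
\omega\ge1-e^{-\omega}\ge2p_1\big(1-G_A(a)\big).
\]
Considering only the event $\xi_a=1$, we also get
$Z_A(a)\ge p_1Z_{A'}(0)\ge p_1Z_A(0)$, that is, $G_A(a)\ge p_1$. Therefore
\[
Q_A(a)=\ln\frac1{G_A(a)}\le\frac{1-G_A(a)}{G_A(a)}
\le\frac{\omega}{2p_1^2}\le8e\,\omega\le22\,\omega .
\]

\subsubsection*{Statement 5}

By Jensen's inequality, and since $1-\cos2t\le4(1-\cos t)$,
\[
h(A\cup2A')-h(A)=-\ln\av{e_{2A'}}_A
\le\frac12\sum_{a\in A'}\av{1-\cos(2\theta\cdot a)}_A
\le2\sum_{a\in A'}\big(1-G_A(a)\big).
\]
Finally, $1-G_A(a)\le Q_A(a)$. \hfill$\Box$

\end{document}
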